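\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}

\begin{document}

\title[A Fermi gas for exceptional quivers]{Multi-component Pfaffians and a Fermi gas for exceptional quiver matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81T60, 15A15, 17B67, 47B10}
\keywords{Multi-component Pfaffian $\tau$-function; affine quiver matrix model; Fermi gas; Cauchy transform}

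\begin{abstract}
The three-sphere partition functions of affine quiver gauge theories are known to be those of Fermi gases when the quiver is of classical type. We prove the same for $\widehat E_6$, $\widehat E_7$ and $\widehat E_8$, with Chern--Simons levels, flavours, real masses and Fayet--Iliopoulos parameters. The $h$-th power of the grand partition function, $h$ being the Coxeter number, is identified with a Pfaffian $\tau$-function that has one component for each basis vector of the Lie algebra. From this we obtain an explicit trace class density operator whose Fredholm determinant is the $2h$-th power. Its nonzero eigenvalues have multiplicities divisible by $2h$, so the grand partition function itself is that of an ideal Fermi gas.
\end{abstract}

\maketitle

\section{Introduction}

Many matrix integrals can be analysed exactly because they are partition functions of free fermions in disguise. The integrals that supersymmetric localization \cite{KWY} attaches to M2-branes are an important example. Their fermionic description is the starting point of the relations with topological strings and spectral theory \cite{HMMO,GHM}, and with $q$-difference equations \cite{Nosaka,BGKNT}.

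Let us recall the simplest case. Throughout the paper we write
\[
\sh x=2\sinh\frac x2,\qquad \ch x=2\cosh\frac x2,\qquad \hat p=-i\frac{d}{dx},\qquad C=\frac1{2\cosh\pi\hat p},
\]
so that $C$ is the operator on $L^2(\R)$ with kernel $1/(2\pi\ch(x-y))$. The ABJM matrix model is
\[
Z(N)=\frac1{N!^2}\int\frac{\prod_{i<j}\sh^2(x_i-x_j)\sh^2(y_i-y_j)}{\prod_{i,j}\ch^2(x_i-y_j)}\prod_{i=1}^NW_0(x_i)W_1(y_i)\frac{dx_i\,dy_i}{(2\pi)^2}
\]
with Gaussian weights $W_0,W_1$. Its interaction is the square of a Cauchy determinant, and Mari\~no and Putrov \cite{MP} deduced that
\begin{equation}\label{abjm}
\Xi(\kappa):=\sum_{N\ge0}Z(N)\kappa^N=\det(1+\kappa\rho),\qquad \rho=W_0CW_1C .
\end{equation}
Thus $Z(N)$ describes $N$ free fermions with density operator $\rho$.

The ABJM model belongs to a family labelled by the affine Dynkin diagrams of types $A$, $D$ and $E$ \cite{GAH}. The argument of \cite{MP} applies to circular quivers. For type $\widehat D$, Assel, Drukker and Felix \cite{ADF} and Moriyama and Nosaka \cite{MN} found that $\Xi$ is the square root of a Fredholm determinant, and unequal ranks were added in \cite{KuN}. The most recent works, by Kimura and Nosaka \cite{KiN} and by Moriyama and Terashita \cite{MT}, concern the classical types $ABCD$. To our knowledge, no Fermi gas has been found for $\widehat E_6$, $\widehat E_7$ or $\widehat E_8$. There is a clear obstruction. In types $A$ and $D$ every root has the form $\pm\epsilon_i\pm\epsilon_j$, and each coordinate vector $\epsilon_i$ accounts for one Cauchy determinant in the integrand. The exceptional root lattices do not embed in any $\mathbb Z^n$, so this factorization is not available.

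A different way to organize several weights was proposed by Li, Shen, Xiang and Yu \cite{LSXY}. They let all weights share a single skew-symmetric kernel. The resulting moment matrix has one block for each pair of components, its Pfaffian is a multi-component $\tau$-function, and this $\tau$-function is studied through Cauchy transforms. Our construction has a similar block structure. Our skew kernel is $1/(z-z')$, and our components are the basis vectors of the Lie algebra $\g$ of the quiver. The resulting Pfaffian is not the partition function, but a power of it.

In this paper we use this observation to construct the missing Fermi gas. The result, Theorem \ref{main}, is
\begin{equation}\label{result}
\Xi(\kappa)^{2h}=\det(1+\kappa\rho),\qquad \Xi(\kappa)=\prod_n(1+\kappa\lambda_n).
\end{equation}
Here $2h=24,36,60$ for $\widehat E_6,\widehat E_7,\widehat E_8$. The operator $\rho$ is an explicit matrix of size $7$, $8$ or $9$, built from the weights, $1/\cosh\pi\hat p$ and $\tanh\pi\hat p$, and the $\lambda_n$ are its eigenvalues.

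Several ingredients are classical. Quiver integrals of type $ADE$ were read as correlators of vertex operators in \cite{KMMMP,Kostov}. Our Proposition \ref{pfaff} is a Pfaffian form of two known expressions for current correlators, due to Frenkel and Kac \cite{FK} and to Frenkel and Zhu \cite{FZ}, and we include a direct proof. Fredholm determinants that give powers of $\tau$-functions appear in \cite{CW}, and kernels of the shape \eqref{skewkernel} appear in \cite{CGL}. The new parts are the density operator, its trace class property for the physical weights, and the spectral statement in \eqref{result}.

The models and the density operator are defined in Section \ref{sec2}. Section \ref{sec3} derives the Pfaffian form, first for the integrand and then for the integral. There Cauchy transforms remove the singularities between nodes that do not interact. The Fermi gas is obtained in Section \ref{sec4}, which ends with a check for $\widehat D_4$. The operator estimates are collected in two appendices.

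\section{Affine quiver matrix models}\label{sec2}

In this section we fix the models and the root system notation, and then state the result. Type $\widehat D$ is included because the proof is the same.

\subsection{A brief review of the models}

Consider an affine Dynkin diagram of type $\widehat D_r$ ($r\ge4$), $\widehat E_6$, $\widehat E_7$ or $\widehat E_8$. It has nodes $I=\{0,\dots,r\}$ and Cartan matrix $(A_{ab})$, and we write $a\sim b$ for adjacent nodes. The marks $\delta_a$ are the smallest positive integers with $\sum_bA_{ab}\delta_b=0$. In the four cases,
\begin{equation}\label{marks}
h=\sum_a\delta_a=2r-2,\ 12,\ 18,\ 30,\qquad \sum_a\delta_a^2=4(r-2),\ 24,\ 48,\ 120 .
\end{equation}
The diagram is a tree, so we may split $I=I_+\sqcup I_-$ into two \emph{colours} such that adjacent nodes have different colours.

Up to a phase, the partition function of the theory with gauge group $\prod_aU(N\delta_a)$ is \cite{KWY,GAH}
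\begin{equation}\label{Z}
Z(N)=\frac1{\prod_a(N\delta_a)!}\int\frac{\prod_a\prod_{i<j}\sh^2(x_{a,i}-x_{a,j})}{\prod_{a\sim b}\prod_{i,j}\ch(x_{a,i}-x_{b,j})}\prod_a\prod_{i=1}^{N\delta_a}W_a(x_{a,i})\frac{dx_{a,i}}{2\pi},
\end{equation}
where each edge is counted once and
\[
W_a(x)=\frac{\exp(ik_ax^2/4\pi+i\zeta_ax)}{\prod_f\ch(x-m_{a,f})}.
\]
The real numbers $k_a$, $\zeta_a$ and $m_{a,f}$ are the levels, the Fayet--Iliopoulos parameters and the flavour masses. On a tree, bifundamental masses can be absorbed by shifting the variables. We put $Z(0)=1$ and $\Xi(\kappa)=\sum_NZ(N)\kappa^N$.

\begin{definition}
The weights are of class \textup{(F)} if they are bounded and measurable, and $|W_b(x)|\le ce^{-\nu|x|}$ for at least one node $b$ and some $c,\nu>0$.

They are of class \textup{(C)} if $W_a=\exp(ik_ax^2/4\pi+i\zeta_ax)$ for all $a$, with real parameters and at least two nonzero levels. In this case $Z(N)$ means the limit, as $\varepsilon\downarrow0$, of \eqref{Z} with the weights $W_ae^{-\varepsilon x^2}$.
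\end{definition}

Every theory with a flavour is of class (F). Every theory without flavours, whose levels are not all zero and satisfy the M2-brane condition $\sum_a\delta_ak_a=0$, is of class (C). The existence of $Z(N)$ will be part of the theorem.

\subsection{Root lattices and admissible words}

Let $\widehat Q=\bigoplus_a\mathbb Z\alpha_a$ with $(\alpha_a,\alpha_b)=A_{ab}$, and let $\delta=\sum_a\delta_a\alpha_a$. Then $Q=\widehat Q/\mathbb Z\delta$ is the finite root lattice, and its roots are the vectors with $(\alpha,\alpha)=2$. Define a bimultiplicative sign on $\widehat Q$ by
\[
\epsilon(\alpha_a,\alpha_b)=\begin{cases}-1,& a\in I_+,\ b\in I_-,\ a\sim b,\\ 1,&\text{otherwise.}\end{cases}
\]
It satisfies $\epsilon(\alpha,\beta)\epsilon(\beta,\alpha)=(-1)^{(\alpha,\beta)}$. It descends to $Q$, because $\sum_{a\sim b}\delta_a=2\delta_b$ is even for each $b$.

By \cite[\S6.2]{FLM}, the simple Lie algebra with root lattice $Q$ is $\g=\h\oplus\bigoplus_\alpha\mathbb CE_\alpha$, where $\h=Q\otimes\mathbb C$ is abelian, $[H,E_\alpha]=(H,\alpha)E_\alpha$, and
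\begin{equation}\label{bracket}
[E_\alpha,E_\beta]=\begin{cases}\epsilon(\alpha,\beta)E_{\alpha+\beta},&(\alpha,\beta)=-1,\\ \epsilon(\alpha,\beta)\,\alpha,&\beta=-\alpha,\\ 0,&(\alpha,\beta)\ge0.\end{cases}
\end{equation}
The invariant form extends the form on $\h$ by $(E_\alpha|E_{-\alpha})=\epsilon(\alpha,-\alpha)$, and
\[
\tr(\ad X\ad Y)=2h\,(X|Y).
\]

Put $e_a=\ad E_{\alpha_a}$ for $a\in I$. Then $e_a^3=0$, and $e_a$ commutes with $e_b$ when $a$ and $b$ have the same colour. Giving each $\alpha_a$ degree one defines a grading $\g=\bigoplus_{j\in\mathbb Z/h}\g_j$. Since positive roots have heights $1,\dots,h-1$, we have $\g_0=\h$.

\begin{definition}
A word $w=(a_1,\dots,a_h)\in I^h$ is \emph{admissible} if its partial sums $\beta_j=\alpha_{a_1}+\dots+\alpha_{a_j}\in\widehat Q$ satisfy $(\beta_j,\beta_j)=2$ for $1\le j<h$ and $\beta_h=\delta$. Its sign is
\[
s(w)=\prod_{i<j}\epsilon(\alpha_{a_i},\alpha_{a_j}).
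\]
A \emph{run} of a word is a maximal block of consecutive letters of one colour.
\end{definition}

In particular, an admissible word contains each node $a$ exactly $\delta_a$ times.

\begin{proposition}\label{words}
For $w\in I^h$ and $H\in\h$,
\begin{equation}\label{rankone}
e_{a_1}\cdots e_{a_h}H=\begin{cases}-s(w)(\alpha_{a_h},H)\,\alpha_{a_1},& w\text{ admissible},\\0,&\text{otherwise.}\end{cases}
\end{equation}
If $w$ is admissible, then $a_1\sim a_2$ and $a_{h-1}\sim a_h$. Moreover, no node occurs more than twice in a run, and permuting the letters of a run preserves admissibility and the sign.
\end{proposition}

\begin{proof}
First, $e_{a_h}H=-(\alpha_{a_h},H)E_{\alpha_{a_h}}$. The next $h-2$ steps take place in nonzero degrees. By \eqref{bracket}, they give a nonzero multiple of a root vector exactly when all the sums $\alpha_{a_j}+\dots+\alpha_{a_h}$, $j\ge2$, are roots. The last step lands in $\g_0=\h$. It is nonzero exactly when $\beta_h\in\mathbb Z\delta$, that is, when $\beta_h=\delta$. In that case the tail sums are $\delta-\beta_j$ and have the same norms as the $\beta_j$. The signs collected from \eqref{bracket} multiply to $s(w)$, which proves \eqref{rankone}.

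The two adjacencies hold because $\beta_2$ and $\delta-\beta_{h-2}$ have norm $2$. Thus the first and last letters are runs by themselves. The remaining claims follow from \eqref{rankone}, since the $e_a$ within a run commute and $e_a^3=0$.
\end{proof}

\subsection{The density operator}

Define bounded operators on $L^2(\R)$ by
\begin{equation}\label{gab}
g_{ab}=\begin{cases}
C,& a\in I_-,\ b\in I_+,\\
-C,& a\in I_+,\ b\in I_-,\\
\frac12\bigl(\tanh\pi\hat p+\sgn(a-b)\bigr),& a,b\text{ of the same colour},
\end{cases}
\end{equation}
with $\sgn0=0$. The weights act by multiplication.

\begin{definition}
The operator $\hat\rho$ on $L^2(\R)\otimes\mathbb C^I$ has entries
\begin{equation}\label{rho}
\hat\rho_{ab}=(-1)^{h/2}\sum_{\substack{w\text{ admissible}\\ a_1=a}}s(w)\,A_{a_hb}\;W_{a_1}g_{a_1a_2}W_{a_2}g_{a_2a_3}\cdots W_{a_h}g_{a_hb}.
\end{equation}
Every term starts with $\pm W_aC$. Removing $W_aC^{1/2}$ from the left of each term gives a factorization $\hat\rho=\mathcal U\mathcal V$, with $\mathcal U=\operatorname{diag}(W_aC^{1/2})$ and $\mathcal V$ bounded. We put $\hat\rho'=\mathcal V\mathcal U$.
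\end{definition}

\begin{theorem}\label{main}
Let $\rho=\hat\rho$ for weights of class \textup{(F)}, and $\rho=\hat\rho'$ for weights of class \textup{(C)}.
\begin{enumerate}
\item The operator $\rho$ is of trace class.
\item The integral \eqref{Z} converges absolutely in class \textup{(F)}, and the limit defining $Z(N)$ exists in class \textup{(C)}. The function $\Xi$ is entire, and
\[
\Xi(\kappa)^{2h}=\det(1+\kappa\rho).
\]
\item The algebraic multiplicity of every nonzero eigenvalue of $\rho$ is divisible by $2h$. List these eigenvalues as $\lambda_1,\lambda_2,\dots$, with the multiplicities divided by $2h$. Then $\sum_n|\lambda_n|<\infty$ and
\[
Z(N)=\sum_{n_1<\dots<n_N}\lambda_{n_1}\cdots\lambda_{n_N}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Extend $k$ and $\zeta$ linearly to $\widehat Q$. In class (C) with $k(\delta)=0$, the Gaussians can be commuted to the right. The operator product in \eqref{rho} then becomes
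\[
\prod_{j=1}^hg_{a_ja_{j+1}}\Bigl(\hat p-\frac{k(\beta_j)}{2\pi}\hat x-\zeta(\beta_j)\Bigr)\;e^{i\zeta(\delta)\hat x},\qquad a_{h+1}=b .
\]
So, as for circular quivers, the density operator is made of hyperbolic functions of linear combinations of $\hat x$ and $\hat p$. There is one factor for each step of a chain of roots ending at $\delta$.
\end{remark}

\section{Pfaffian form of quiver matrix models}\label{sec3}

We first express a power of the integrand by a multi-component Pfaffian, and then integrate this expression.

\subsection{Pfaffian expression for the integrand}

Take $X_1,\dots,X_n\in\g$, distinct points $z_1,\dots,z_n\in\mathbb C$, and commuting variables $\xi_i$ with $\xi_i^2=0$. In an orthonormal basis of $\g$ the matrices $\ad X_i$ are skew-symmetric. Hence so are the matrices
\[
\mathbb S=\Bigl(\frac{1}{z_i-z_j}\Bigr)_{i,j=1}^n\otimes\mathrm{Id}_\g,\qquad \mathbb X=\bigoplus_{i=1}^n\xi_i\ad X_i,
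\]
where the diagonal entries of the first factor of $\mathbb S$ are set to zero. As in \cite{LSXY}, all components share one skew kernel. We define
\begin{equation}\label{tau}
\tau=\Pf\begin{pmatrix}\mathbb S&1\\-1&-\mathbb X\end{pmatrix}\Big/\Pf\begin{pmatrix}\mathbb S&1\\-1&0\end{pmatrix},\qquad\text{so that}\qquad \tau^2=\det(1-\mathbb X\mathbb S).
\end{equation}
For $B\subset\{1,\dots,n\}$ write $\xi^B=\prod_{i\in B}\xi_i$. Expanding $\frac12\tr\log(1-\mathbb X\mathbb S)$ gives $\log\tau=h\sum_B\Phi^c(B)\xi^B$, where $\Phi^c(B)=0$ for $|B|\le1$ and otherwise
\begin{equation}\label{cycle}
\Phi^c(B)=-\frac1{2h}\sum_{(i_1\cdots i_m)}\frac{\tr(\ad X_{i_1}\cdots\ad X_{i_m})}{(z_{i_1}-z_{i_2})\cdots(z_{i_m}-z_{i_1})}.
\end{equation}
The sum runs over the $(m-1)!$ cyclic orders of $B$.

\begin{proposition}\label{pfaff}
Let $X_i=E_{\gamma_i}$ be root vectors. Put
\[
F(B)=\prod_{i<j\text{ in }B}\epsilon(\gamma_i,\gamma_j)(z_i-z_j)^{(\gamma_i,\gamma_j)}\qquad\text{if }\sum_{i\in B}\gamma_i=0,
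\]
and $F(B)=0$ otherwise. Then
\[
\tau=\Bigl(\sum_BF(B)\xi^B\Bigr)^h .
\]
Equivalently, $F(B)$ is the sum, over all set partitions $B=B_1\sqcup\dots\sqcup B_l$, of $\Phi^c(B_1)\cdots\Phi^c(B_l)$.
\end{proposition}

\begin{proof}
For arbitrary $X_i\in\g$, let $\Phi(B)$ denote this sum over set partitions, with $\Phi(\emptyset)=1$. We first find a recursion for $\Phi$.

By \eqref{cycle}, $\Phi^c(\{1,j\})=(X_1|X_j)/(z_1-z_j)^2$. If $1\in B$ and $|B|\ge3$, each cyclic order of $B$ is obtained by inserting $1$ between two neighbours $i,j$ in a cyclic order of $B\setminus\{1\}$. We use
\begin{equation}\label{pf}
\frac1{(z_i-z_1)(z_1-z_j)}=\frac1{z_i-z_j}\Bigl(\frac1{z_1-z_j}-\frac1{z_1-z_i}\Bigr)
\end{equation}
and collect the coefficient of each $1/(z_1-z_j)$. This gives
\[
\Phi^c(B)=\sum_{j\in B\setminus\{1\}}\frac{\Phi^c(B\setminus\{1\})|_{X_j\to[X_1,X_j]}}{z_1-z_j}.
\]
Separating the block that contains $1$, we obtain
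\begin{equation}\label{ward}
\Phi(B)=\sum_{j\in B\setminus\{1\}}\left(\frac{(X_1|X_j)\,\Phi(B\setminus\{1,j\})}{(z_1-z_j)^2}+\frac{\Phi(B\setminus\{1\})|_{X_j\to[X_1,X_j]}}{z_1-z_j}\right).
\end{equation}
The same recursion holds with any other index in place of $1$.

Now let the $X_i$ be root vectors. We prove $\Phi=F$ by induction on $|B|$. If $\sum_B\gamma_i\ne0$, both sides vanish, because every partition has a block of nonzero total weight. Suppose that $\sum_B\gamma_i=0$ and $1\in B$. The function $F$ does not depend on the ordering of the indices. It is rational in $z_1$ and of order $z_1^{-2}$ at infinity, so it equals the sum of its principal parts. There are three cases at $z_1=z_j$.

If $(\gamma_1,\gamma_j)\ge0$, there is no pole, and the $j$-th term of \eqref{ward} is zero.

If $(\gamma_1,\gamma_j)=-1$, the pole is simple. Its residue is $\epsilon(\gamma_1,\gamma_j)F(B\setminus\{1\})$ with $\gamma_j$ replaced by $\gamma_1+\gamma_j$. By \eqref{bracket} and induction, this agrees with \eqref{ward}.

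If $\gamma_j=-\gamma_1$, put $B'=B\setminus\{1,j\}$. Then
\[
F(B)=\frac{\epsilon(\gamma_1,-\gamma_1)F(B')}{(z_1-z_j)^2}\prod_{l\in B'}\Bigl(\frac{z_1-z_l}{z_j-z_l}\Bigr)^{(\gamma_1,\gamma_l)},
\]
and its principal part is
\[
\epsilon(\gamma_1,-\gamma_1)F(B')\left(\frac1{(z_1-z_j)^2}+\frac1{z_1-z_j}\sum_{l\in B'}\frac{(\gamma_1,\gamma_l)}{z_j-z_l}\right).
\]
Here $[X_1,X_j]=\epsilon(\gamma_1,-\gamma_1)\gamma_1\in\h$. Applying \eqref{ward} once more, to this element of $\h$ at the point $z_j$, shows that the $j$-th term of \eqref{ward} is the same expression.
\end{proof}

\begin{remark}\rm
The proof of the partition formula works in any representation $V$ with $\tr_V(XY)=d\,(X|Y)$, if $2h$ is replaced by $d$. The vector representations in types $A$ and $D$ have $d=1$ and $d=2$, which accounts for the determinant \eqref{abjm} and the square root in \cite{ADF,MN}. We use the adjoint representation because it treats all types at once, and because $\g_0=\h$ leads to the simple formula \eqref{rankone}.
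\end{remark}

\subsection{From the Pfaffian to operator traces}

For $0<|\theta|<2\pi$, let $P_\theta$ be the operator with kernel $1/(2\pi\sh(x-y+i\theta))$. Shifting the contour in the Fourier transform of $1/\ch$ gives
\begin{equation}\label{P}
P_\theta=-i\sgn(\theta)\,\frac{e^{(\pi\sgn\theta-\theta)\hat p}}{2\cosh\pi\hat p}.
\end{equation}
Hence $\|P_\theta\|\le1$ and $P_{\pm\pi}=\mp iC$. As $\theta\to\pm0$, the operator $P_\theta$ tends strongly to $-\frac i2(\tanh\pi\hat p\pm1)$, and the adjoints converge as well. This is the origin of \eqref{gab}.

\begin{proposition}\label{traces}
For bounded weights with compact support, the following identity of formal power series in $t$ holds:
\begin{equation}\label{log}
2h\log\Xi(t^h)=-\sum_{n\ge1}\frac{(-it)^n}{n}\sum_{a\in I^n}\tr(e_{a_1}\cdots e_{a_n})\Tr\bigl(W_{a_1}g_{a_1a_2}\cdots W_{a_n}g_{a_na_1}\bigr).
\end{equation}
Terms with $\tr(e_{a_1}\cdots e_{a_n})=0$ are omitted.
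\end{proposition}

\begin{proof}
To a particle of node $a_j$ at position $x_j$ we attach the root $\gamma_j=\alpha_{a_j}$ and the point $z_j=e^{u_j}$. Here $u_j=x_j$ if $a_j\in I_+$, and $u_j=x_j+i\pi$ if $a_j\in I_-$. Put $\widetilde F(B)=F(B)\prod_Bz_j$ and $\widetilde\Phi^c(B)=\Phi^c(B)\prod_Bz_j$.

The sum $\sum_j\gamma_j$ vanishes in $Q$ exactly when each node $a$ carries $N\delta_a$ particles for some $N$. In that case $\sum_{j\ne i}(\gamma_i,\gamma_j)=-2$, so
\[
\widetilde F=\prod_{i<j}\epsilon(\gamma_i,\gamma_j)\sh(u_i-u_j)^{(\gamma_i,\gamma_j)}.
\]
List the particles of $I_-$ first. Then every $\epsilon$ equals $1$, and each pair of particles on adjacent nodes contributes $1/(i\ch(x_i-x_j))$. The number of such pairs is $N^2\sum_{a\sim b}\delta_a\delta_b=N^2\sum_a\delta_a^2$, which is divisible by $4$ by \eqref{marks}. So $\widetilde F$ is exactly the interaction in \eqref{Z}. Proposition \ref{pfaff} and the exponential formula now give
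\begin{equation}\label{cumulant}
\log\Xi(t^h)=\sum_{n\ge1}\frac{t^n}{n!}\sum_{a\in I^n}\int\widetilde\Phi^c(\{1,\dots,n\})\prod_{j=1}^nW_{a_j}(x_j)\frac{dx_j}{2\pi}.
\end{equation}

The function $\widetilde\Phi^c$ is given by \eqref{cycle} with each $z_i-z_j$ replaced by $\sh(u_i-u_j)$. Its individual terms are singular when two particles of the same colour meet. Their sum is not, since it is a polynomial in the $\widetilde F(B)$, in which such pairs have exponent $0$ or $2$.

We may therefore replace $u_j$ by $u_j+i\eta r_j$ and let $\eta\downarrow0$, for any distinct real numbers $r_j$. We require $r_i>r_j$ whenever $a_i>a_j$, and order the particles of each node arbitrarily. For small $\eta>0$, the integral of each cyclic term is the trace of a product of Hilbert--Schmidt operators $W_aP_\theta$.

A term with nonzero coefficient contains both colours. At a change of colour, $W_aP_\theta$ converges in trace norm by (A1) of Appendix \ref{appA}. By (A2), we can pass to the limit in the trace. A link between different nodes $a,b$ tends to $-ig_{ab}$. A link between two particles $i,j$ of the same node $a$ tends to $-ig_{aa}-\frac i2\sgn(r_i-r_j)$.

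Finally, we average over the orderings of the particles within each node, which does not change \eqref{cumulant}. Since $e_a^3=0$, the links between equal nodes in a nonzero term join disjoint pairs of particles. Their signs $\sgn(r_i-r_j)$ are therefore independent and have mean zero, so each such link becomes $-ig_{aa}$. After the sum over $a\in I^n$, the $(n-1)!$ cyclic orders contribute equally, and we obtain \eqref{log}.
\end{proof}

\subsection{Cauchy transforms and skew kernels}

The factors $\tanh\pi\hat p$ in \eqref{log} do not decay, and one has to sum over the orderings of a run to see the cancellation. Let $\m$ be a multiset of $m\ge1$ nodes of one colour, with multiplicities $m_b\le2$. Summing over its distinct orderings $(b_1,\dots,b_m)$, we define
\[
T_\m=\sum W_{b_1}g_{b_1b_2}W_{b_2}\cdots g_{b_{m-1}b_m}W_{b_m},\qquad R_\m=C^{1/2}T_\m C^{1/2}.
\]
We also put
\[
K_b(x,y)=\int\frac{W_b(u)}{\ch(x-u)\ch(u-y)}\frac{du}{2\pi}.
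\]
If $W_b$ is integrable, this is a divided difference of its Cauchy transform:
\[
\sh(x-y)K_b(x,y)=\varphi_b(x)-\varphi_b(y),\qquad \varphi_b(x)=\int\frac{e^xW_b(u)}{e^x+e^u}\frac{du}{2\pi}.
\]

\begin{proposition}\label{run}
For bounded weights, the operator $CT_\m C$ has the kernel
\begin{equation}\label{runkernel}
k_\m(x,y)=\frac{(i\sh(x-y))^{m-1}}{2\pi}\prod_b\frac{K_b(x,y)^{m_b}}{m_b!}.
\end{equation}
\end{proposition}

\begin{proof}
We use the classical eikonal identity
\begin{equation}\label{eikonal}
\sum_{\sigma\in S_m}\frac1{\sh(u-u_{\sigma_1})\sh(u_{\sigma_1}-u_{\sigma_2})\cdots\sh(u_{\sigma_m}-u')}=\frac{\sh(u-u')^{m-1}}{\prod_j\sh(u-u_j)\sh(u_j-u')}.
\end{equation}
In the variables $z=e^u$ it follows by induction on $m$. Indeed, when a new point is inserted in all positions of a chain, the sum telescopes by \eqref{pf}.

Suppose first that the weights have compact support. Take $u=x+i\pi$, $u'=y+i\pi$ and $u_j=x_j+i\eta r_j$, with $r_j$ as in the previous proof. Integrate \eqref{eikonal} against $\prod_jW_{b_j}(x_j)\,dx_j/2\pi$, and divide by $2\pi$.

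As $\eta\downarrow0$, the right side tends to $\sh(x-y)^{m-1}\prod_bK_b^{m_b}/2\pi$, locally uniformly. The left side is the kernel of an operator that converges strongly, by \eqref{P}. Averaging over the orderings of equal nodes as before, we find that its limit is
\[
(-i)^{m-1}\Bigl(\prod_bm_b!\Bigr)(-iC)\,T_\m\,(iC).
\]
This proves \eqref{runkernel} for such weights. General bounded weights are obtained by truncation, since the operators converge strongly and the kernels converge pointwise and locally boundedly.
\end{proof}

We can now give the integrated form of \eqref{tau}. For bounded weights with compact support, put
\[
\mathbf R_\pm=\sum_{\m\text{ of colour }\pm}(-it)^mR_\m\otimes\prod_be_b^{m_b}.
\]
These operators on $L^2(\R)\otimes\g$ are of trace class by Proposition \ref{estimate}. Summing \eqref{runkernel} shows that $C^{1/2}\mathbf R_\pm C^{1/2}$ has the kernel
\begin{equation}\label{skewkernel}
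\frac{\Psi_\pm(x)\Psi_\pm(y)^{-1}-1}{2\pi i\sh(x-y)},\qquad \Psi_\pm(x)=\exp\Bigl(t\sum_{b\in I_\pm}\varphi_b(x)e_b\Bigr).
\end{equation}
The matrices $\Psi_\pm$ are orthogonal, so this kernel is skew-symmetric. Fix a real orthonormal basis of $L^2(\R)$, and let $M^{(v)}_\pm$ be the matrix of $\mathbf R_\pm$ on the first $v$ basis functions in each of the $\dim\g$ components. It is a block skew moment matrix.

\begin{coro}
For bounded weights with compact support, coefficientwise in $t$,
\[
\Xi(t^h)^h=\lim_{v\to\infty}\Pf\begin{pmatrix}M_+^{(v)}&1\\-1&M_-^{(v)}\end{pmatrix}\Big/\Pf\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
\end{coro}

\begin{proof}
Consider the cyclic words in \eqref{log} with $q$ runs of each colour. Starting each word at the beginning of a run of colour $+$ replaces the factor $1/n$ by $1/q$. By \eqref{gab}, these words contribute $(-1)^{q-1}q^{-1}\Tr(\mathbf R_+\mathbf R_-)^q$. Hence $\Xi(t^h)^{2h}=\det(1+\mathbf R_+\mathbf R_-)$. The square of the Pfaffian ratio is $\det(1+M_+^{(v)}M_-^{(v)})$, and the truncations converge in trace norm. Both sides of the claim equal $1$ at $t=0$, which fixes the square root.
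\end{proof}

\section{Fermi gas from the Pfaffian form}\label{sec4}

In this section we pass from the expansion \eqref{log} of the Pfaffian to the operator \eqref{rho}. We then remove the assumption of compact support.

\subsection{From the traces to the density operator}

\begin{proposition}\label{compact}
For bounded weights with compact support, $\hat\rho$ is of trace class and $\Xi(\kappa)^{2h}=\det(1+\kappa\hat\rho)$ as formal power series.
\end{proposition}

\begin{proof}
The operator $\mathcal U$ is of trace class by (A1), hence so is $\hat\rho$. Because of the grading, only $n=\ell h$ contributes to \eqref{log}. The trace over $\g$ is the sum of the traces over the $\g_j$, and
\[
\tr_{\g_j}(e_{a_1}\cdots e_{a_n})=\tr_{\g_{j+1}}(e_{a_n}e_{a_1}\cdots e_{a_{n-1}}).
\]
The operator trace is also cyclically invariant. After summation over all words, the $h$ degrees therefore contribute equally, and we may replace $\tr$ by $h\tr_\h$.

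Cut a word of length $\ell h$ into words $w_1,\dots,w_\ell$ of length $h$. By \eqref{rankone}, its trace over $\h$ vanishes unless all $w_j$ are admissible. In that case it equals
\[
(-1)^\ell\prod_{j=1}^\ell s(w_j)A_{c_jb_{j+1}},
\]
where $b_j$ and $c_j$ are the first and last letters of $w_j$, and $b_{\ell+1}=b_1$. Also $(-i)^{\ell h}=(-1)^{\ell h/2}$. Comparing with \eqref{rho}, we see that the coefficient of $\kappa^\ell$ in $2h\log\Xi(\kappa)$ is $(-1)^{\ell-1}\Tr\hat\rho^{\,\ell}/\ell$. This is the expansion of $\log\det(1+\kappa\hat\rho)$.
\end{proof}

\subsection{Flavours and Chern--Simons levels}

In class (F), let $\hat\rho_n$ be the operator \eqref{rho} for the weights $W_a1_{[-n,n]}$. In class (C), let $\hat\rho'_\varepsilon$ be the operator $\hat\rho'$ for the weights $W_ae^{-\varepsilon x^2}$.

\begin{proposition}\label{limit}
In class \textup{(F)}, $\hat\rho$ is of trace class and $\hat\rho_n\to\hat\rho$ in trace norm. In class \textup{(C)}, $\hat\rho'$ is of trace class and $\hat\rho'_\varepsilon\to\hat\rho'$ in trace norm.
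\end{proposition}

\begin{proof}
By Proposition \ref{words}, we can group the admissible words that differ by permutations inside runs. This writes $\hat\rho_{ab}$ as a finite linear combination of operators
\begin{equation}\label{grouped}
A_{cb}\;(W_aC^{1/2})\,R_{\m_1}\cdots R_{\m_q}\,(C^{1/2}W_c)\,g_{cb}.
\end{equation}
The letters $a$ and $c$, together with those of the $\m_j$, contain every node. In both approximations all factors are uniformly bounded, and they converge strongly together with their adjoints. By (A2), it suffices to find one factor in each term that converges in trace norm.

In class (F), consider a node whose weight decays exponentially. If it is $a$ or $c$, the corresponding end factor converges in trace norm by (A1). Otherwise it lies in some $\m_j$, and Proposition \ref{estimate} applies to $R_{\m_j}$.

In class (C), the corresponding term of $\hat\rho'_{ab}$ is
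\[
A_{cb}\;R_{\m_1}\cdots R_{\m_q}\;C^{1/2}W_cg_{cb}W_bC^{1/2}.
\]
It vanishes unless $c=b$ or $c\sim b$. The last group of factors equals $R_{\{b,b\}}$ in the first case and $\pm R_{\{c\}}R_{\{b\}}$ in the second. So every term is a product of operators $R_\m$, and these involve every node except possibly $a$. At least two levels are nonzero, so one of the $\m$ contains a node of nonzero level. Proposition \ref{estimate} applies to that factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is contained in Proposition \ref{limit}.

For part (2), begin with nonnegative weights of class (F). The interaction in \eqref{Z} is nonnegative, so the truncated integrals increase to $Z(N)$. By Proposition \ref{compact}, each of them is a fixed polynomial in $\Tr\hat\rho_n,\dots,\Tr\hat\rho_n^N$. These traces converge by Proposition \ref{limit}. Hence $Z(N)<\infty$, and $\Xi^{2h}=\det(1+\kappa\hat\rho)$ as formal series.

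Since $Z(0)=1$ and all $Z(N)\ge0$, the number $Z(N)$ is at most the coefficient of $\kappa^N$ in $\Xi^{2h}$. A Fredholm determinant is entire, so $\Xi$ is entire too.

For general weights of class (F), we compare with the weights $|W_a|$. This shows that \eqref{Z} converges absolutely and that $\Xi$ is entire. Dominated convergence and Propositions \ref{compact} and \ref{limit} then give the determinant formula.

In class (C), the regularized weights are of class (F), and the corresponding operator $\mathcal U$ is of trace class. By what we have just proved and by (A3), their grand partition function $\Xi_\varepsilon$ is entire and
\[
\Xi_\varepsilon(\kappa)^{2h}=\det(1+\kappa\hat\rho'_\varepsilon).
\]
By Proposition \ref{limit}, the right side converges locally uniformly to $\det(1+\kappa\hat\rho')$. Since $\Xi_\varepsilon(0)=1$, every Taylor coefficient of $\Xi_\varepsilon$ converges, which proves that $Z(N)$ exists. The $\Xi_\varepsilon$ are also locally bounded as $\varepsilon\downarrow0$. By Montel's theorem they converge to an entire function, which is $\Xi$. This completes part (2).

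For part (3), recall from (A3) that $\det(1+\kappa\rho)=\prod(1+\kappa\lambda)$, the product being over the eigenvalues with algebraic multiplicity. This function is the $2h$-th power of an entire function, so all multiplicities are divisible by $2h$. The entire functions $\Xi(\kappa)$ and $\prod_n(1+\kappa\lambda_n)$ have the same $2h$-th power and agree at $\kappa=0$. They are therefore equal.
\end{proof}

\subsection{Reduction: a check for $\widehat D_4$}

The signs in \eqref{rho} can be tested by hand in the smallest case. Here $h=6$, the colour $I_+$ consists of the central node $c$, and $o$ stands for any of the four outer nodes. The admissible words have the shapes
\[
cooooc,\qquad coooco,\qquad ocoooc,\qquad ocooco .
\]
In $\Tr\hat\rho$ their coefficients $s(w)A_{a_6a_1}$ are $2$, $1$, $1$ and $0$. For weights with compact support, put
\[
J=\iint\sh^2(x-y)\prod_oK_o(x,y)\,W_c(x)W_c(y)\frac{dx\,dy}{(2\pi)^2},
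\]
so that $Z(1)=J/2$ by \eqref{Z}.

The operator $g_{cc}$ has the principal value kernel $i/(2\pi\sh(x-y))$. By \eqref{runkernel}, the traces of the first shape add up to $J$, and those of the second and third shapes add up to $-4J$ each. Therefore
\[
\Tr\hat\rho=(-1)^3(2J-4J-4J)=6J=12\,Z(1),
\]
in agreement with Theorem \ref{main}.

\section{Concluding remarks}

We have shown that the affine quiver matrix models of types $\widehat E_6$, $\widehat E_7$ and $\widehat E_8$ with ranks $N\delta_a$ are ideal Fermi gases, with an explicit one-particle density operator. The absence of a Cauchy factorization is overcome by passing to a power of the partition function, which is a Pfaffian with $\dim\g$ components. The number of components is $78$, $133$ or $248$, but the grading reduces the density operator to a matrix indexed by the nodes of the quiver.

Several questions are left open. We have not treated ranks that are not proportional to the marks. In \cite{LSXY}, neighbouring $\tau$-functions are reached by bordering the Pfaffian, and the same operation may describe these rank deformations. We also make no claim that $\rho$ is similar to a self-adjoint operator, and we have not carried out its semiclassical analysis. Finally, it would be interesting to find a scalar operator with spectrum $\{\lambda_n\}$, which would play the role of a quantum curve for the exceptional quivers.

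\appendix

\section{Facts on trace ideals}\label{appA}

We use the following standard results, for which see \cite[Chapters 2--4]{Simon}.

\smallskip
(A1) Put $\|f\|_{2;1}=\sum_{n\in\mathbb Z}\|f\|_{L^2(n,n+1)}$. Then $\|f(\hat x)g(\hat p)\|_1\le c\|f\|_{2;1}\|g\|_{2;1}$, where $\|\cdot\|_1$ is the trace norm.

\smallskip
(A2) Suppose that $S_n\to S$ in trace norm, and that $U_n\to U$ and $V_n\to V$ strongly together with their adjoints. Then $U_nS_nV_n\to USV$ in trace norm.

\smallskip
(A3) For $S$ of trace class, the eigenvalues of $S$ are absolutely summable, and $\det(1+\kappa S)$ is the entire function $\prod(1+\kappa\lambda)$, with algebraic multiplicities. It is continuous in $S$ for the trace norm, locally uniformly in $\kappa$. For bounded $V$, one has $\det(1+SV)=\det(1+VS)$.

\section{Trace norm estimates for runs}

\begin{proposition}\label{estimate}
Let the weights $W_a^{(n)}$ be uniformly bounded and converge pointwise to $W_a$. Suppose that some node $b$ of $\m$ satisfies one of the following conditions:
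\begin{enumerate}
\item $|W_b^{(n)}(x)|\le ce^{-\nu|x|}$, with $c,\nu>0$ independent of $n$;
\item $W_b^{(n)}(x)=\exp(ikx^2/4\pi+i\zeta x-\varepsilon_nx^2)$, with real $k\ne0$, real $\zeta$, and $0\le\varepsilon_n\to0$.
\end{enumerate}
Then $R^{(n)}_\m$ and $R_\m$ are of trace class, and $R_\m^{(n)}\to R_\m$ in trace norm.
\end{proposition}

\begin{proof}
All constants below are independent of $n$, and the bounds also hold for the limiting weights. The functions $K_a(x,y)$ are holomorphic for $|\operatorname{Im}x|,|\operatorname{Im}y|<\pi$. We estimate them in the smaller region $|\operatorname{Im}x|,|\operatorname{Im}y|\le3\pi/4$, writing $x'=\operatorname{Re}x$ and $y'=\operatorname{Re}y$.

We have $|\ch z|\ge c\,e^{|\operatorname{Re}z|/2}$ for $|\operatorname{Im}z|\le7\pi/8$. For every node $a$ this gives
\[
|K_a(x,y)|\le c\,(1+|x'-y'|)e^{-|x'-y'|/2},\qquad\text{hence}\qquad |\sh(x-y)K_a(x,y)|\le c\,(1+|x'|+|y'|).
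\]

Next consider the node $b$. Under condition (2), deform the contour of $K_b$ to $u+i\gamma(u)$, where $\gamma(u)=\frac\pi8\sgn(k)\tanh u$. No pole is crossed, and the weight is bounded between the two contours. On the new contour,
\[
|W_b^{(n)}(u+i\gamma(u))|\le c\,e^{-ku\gamma(u)/2\pi}\le c\,e^{-|k||u|/16}.
\]
So under either condition there is $\nu\in(0,1]$ such that
\[
|K_b(x,y)|\le c\int e^{-\nu|u|-(|x'-u|+|u-y'|)/2}\,du\le c\,e^{-\nu(|x'|+|y'|)/4}.
\]
In \eqref{runkernel}, keep one factor $K_b$ aside and pair each of the other $m-1$ factors with one $\sh(x-y)$. We obtain
\begin{equation}\label{bound}
|k_\m(x,y)|\le c\,e^{-\nu(|x'|+|y'|)/8}.
\end{equation}
Moreover, the kernels converge pointwise as $n\to\infty$, by dominated convergence on the original contour.

Let $L$ be the operator with kernel $\sum k_\m(x\pm i\pi/2,y\pm i\pi/2)$, summed over the four choices of signs. By \eqref{bound} we may shift contours in the Fourier transform of $k_\m$. Since $CT_\m C=C^{1/2}R_\m C^{1/2}$, this gives
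\[
R_\m=f(\hat p)\,L\,f(\hat p),\qquad f(p)=\frac{(2\cosh\pi p)^{1/2}}{2\cosh(\pi p/2)}\le1 .
\]
By Cauchy's estimate, $L(x,y)$ and $\partial_xL(x,y)$ obey the bound \eqref{bound} for real $x,y$, and both converge pointwise. Now write
\[
L=\Bigl[(1+i\hat p)^{-1}e^{-\nu|\hat x|/16}\Bigr]\Bigl[e^{\nu|\hat x|/16}(1+\partial_x)L\Bigr].
\]
Both factors are Hilbert--Schmidt. The first does not depend on $n$, and the second converges in Hilbert--Schmidt norm by dominated convergence. Hence $L$ and $R_\m$ are of trace class and converge in trace norm.
\end{proof}

\end{document}
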